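\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{qn}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\sat}{{\rm sat}}
\newcommand{\Ga}{\mathbb{G}_a}
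\newcommand{\frg}{\mathfrak g}
\newcommand{\om}{\omega}

\subjclass[2020]{20G15 (20G05, 20G41)}
\keywords{$G$-complete reducibility; saturation; good $A_1$ subgroups; finite groups of Lie type}

\title[Ascent of $G$-complete reducibility]{Ascent of $G$-complete reducibility: the exact range of characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p>0$. We determine exactly when every $H$-completely reducible subgroup of every connected reductive subgroup $H$ of $G$ is $G$-completely reducible. For $G$ simple this happens if and only if $p$ exceeds the rank of $G$ and $(G,p)$ is neither $(F_4,7)$ nor $(E_6,7)$. This is the optimal form of a theorem of Bate, B\"ohm, Litterick, Martin and R\"ohrle; for $E_8$ it replaces $p\ge 248$ by $p\ge 11$. In the two excluded cases we find all counterexamples: they are soluble groups of orders $56$ and $168$. We also prove the converse implication whenever $p$ exceeds the rank, and a sharp semisimplicity theorem for simple modules of dimension less than $2p$. There are applications to saturation and to finite groups of Lie type.
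\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a connected reductive group $G$ over $k$. A closed subgroup $K$ of $G$ is \emph{$G$-completely reducible} ($G$-cr) in the sense of Serre \cite{serre2} if each parabolic subgroup of $G$ containing $K$ has a Levi subgroup containing $K$. It is \emph{$G$-irreducible} ($G$-ir) if the only parabolic subgroup containing it is $G$. For $G=\GL(V)$ or $\SL(V)$ these conditions say that the $K$-module $V$ is semisimple, respectively simple.

A subgroup $K$ of a connected reductive subgroup $H$ of $G$ can be tested for complete reducibility both in $H$ and in $G$. We say that \emph{ascent holds for $G$} if, for all such $H$ and $K$, the group $K$ is $G$-cr whenever it is $H$-cr. We say that \emph{descent holds for $G$} if the opposite implication is always true. Both can fail in small characteristic; see \cite[Ex.~3.45]{BMR} and \cite[Questions~1.1, 1.2]{BBLMR}.

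\begin{qn}
\label{qn:main}
For which $G$ and $p$ does ascent hold?
\end{qn}

Bate, Herpel, Martin and R\"ohrle proved ascent for $\GL(V)$ when $p\ge\dim V$ \cite[Thm.~1.3]{BHMR}. Bate, B\"ohm, Litterick, Martin and R\"ohrle deduced it for arbitrary $G$ when $p\ge d(G)$ \cite[Thm.~1.3]{BBLMR}, where $d(G)$ is the invariant tabulated below. A smaller bound was known to suffice if one only considers subgroups $K$ with $(K:K^\circ)$ prime to $p$. Let $a(G)$ be one more than the largest rank of a simple factor of $G$, with $a(G)=1$ for a torus. For such $K$ it is enough that $p\ge a(G)$, by \cite[Thm.~4.4]{serre2}, which rests on work of Jantzen \cite{jantzen}, McNinch \cite{mcninch1} and Liebeck--Seitz \cite{LS1}.

Our first main result answers Question~\ref{qn:main} completely.

\begin{thm}
\label{thm:main}
Ascent holds for $G$ if and only if both of the following conditions are satisfied:
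\begin{enumerate}[label=\rm(\roman*)]
\item $p\ge a(G)$;
\item if $p=7$, then $G$ has no simple factor of type $F_4$ or $E_6$.
\end{enumerate}
\end{thm}

\noindent For simple $G$ the comparison with \cite{BBLMR} is as follows.
\begin{center}
\small
\begin{tabular}{c|*{8}{c}}
$G$ & $A_r$ & $B_r$ & $C_r,\ D_r$ & $G_2$ & $F_4$ & $E_6$ & $E_7$ & $E_8$\\ \hline
$d(G)$ & $r+1$ & $2r+1$ & $2r$ & $7$ & $26$ & $27$ & $56$ & $248$\\
ascent fails exactly for & $p\le r$ & $p\le r$ & $p\le r$ & $p=2$ & $p=2,3,7$ & $p\le7$ & $p\le7$ & $p\le7$
\end{tabular}
\end{center}

Our second main result adds descent and identifies the counterexamples behind condition (ii). For $p$ odd, a simple group of type $G_2$ has one conjugacy class of elementary abelian subgroups $E$ of order $8$, and the normalizer of $E$ is an extension of $\GL_3(2)$ by $E$. Let $K_{56}=2^3{:}7$ and $K_{168}=2^3{:}7{:}3$ be the preimages in this normalizer of subgroups of $\GL_3(2)$ of orders $7$ and $21$, chosen so that $K_{56}\subseteq K_{168}$. Call a triple $(G,H,K)$ \emph{exceptional} if
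\begin{itemize}
\item $p=7$ and $G$ is simple of type $F_4$ or $E_6$;
\item $H$ is a maximal connected subgroup of type $G_2$ in $G$, respectively in a maximal connected subgroup of $G$ of type $F_4$;
\item $K$ is a conjugate of $K_{56}$ or $K_{168}$ in $H$.
\end{itemize}

\begin{thm}
\label{thm:precise}
Suppose $p\ge a(G)$. Let $H$ be a connected reductive subgroup of $G$ and $K$ a closed subgroup of $H$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $K$ is $G$-completely reducible, then $K$ is $H$-completely reducible.
\item Suppose $K$ is $H$-completely reducible. Then $K$ fails to be $G$-completely reducible if and only if the image of $(G,H,K)$ in some simple factor of the adjoint group of $G$ is an exceptional triple.
\end{enumerate}
\end{thm}

For classical groups we derive this from a statement about representations, which doubles the range of dimensions in \cite[Thm.~1.3]{BHMR}. An $H$-module is \emph{non-degenerate} if the identity component of its kernel is a torus.

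\begin{thm}
\label{thm:modules}
Let $H$ be a connected reductive group, $K$ a closed subgroup of $H$, and $V$ a semisimple $H$-module whose simple summands have dimension less than $2p$. If $K$ is $H$-completely reducible, then $V$ is a semisimple $K$-module. The converse holds if $V$ is non-degenerate.
\end{thm}

\noindent Both assertions fail for simple modules of dimension $2p$ (Example~\ref{ex:2p}).

For exceptional groups our tool is saturation. Serre's saturation requires $p$ to be at least the Coxeter number, so we use Seitz's version for elements of order $p$ \cite{seitz}, together with a result of Sobaje \cite{sobaje}. Elements of order $p^2$ turn out to cause no harm when $p\ge a(G)$, and the argument of \cite[Thm.~5.3]{serre2} and \cite[Prop.~5.14]{BBLMR} can be carried over. We apply it to the maximal connected subgroups, as classified by Liebeck and Seitz \cite{LS2}. Only the subgroup $G_2$ of $F_4$ in characteristic $7$ needs separate treatment. To show that it gives no further counterexamples we use Kleidman's list of maximal subgroups of $G_2(q)$ \cite{kleidman}; that list is not needed for Theorem~\ref{thm:main}.

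As a consequence, the hypothesis $p\ge d(G)$ can be deleted from \cite[Thm.~1.4]{BBLMR}, and the implication there can be reversed. As in \cite{BBLMR}, let $\widetilde h(G)$ be the largest Coxeter number of a simple factor of $G$, increased by $1$ if $[G,G]$ is not simply connected. For $p\ge\widetilde h(G)$, let $K^\sat$ be the saturation of $K$ in $G$ in Serre's sense \cite[Def.~5.4]{BBLMR}.

\begin{cor}
\label{cor:sat}
Suppose $p\ge\widetilde h(G)$. Let $H$ be a connected reductive subgroup of $G$ and $K$ a closed subgroup of $H$. Then $K$ is $H$-completely reducible if and only if $K^\sat$ is $H^\sat$-completely reducible.
\end{cor}

For finite groups of Lie type there are no exceptions. By a \emph{Steinberg endomorphism} of $H$ we mean a surjective endomorphism $\sigma$ whose group of fixed points $H_\sigma$ is finite. The next result contains both \cite[Cor.~1.5]{BBLMR} and \cite[Cor.~4.3]{BBLMR}, and $\sigma$ need not extend to $G$.

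\begin{cor}
\label{cor:finite}
The following are equivalent:
\begin{enumerate}[label=\rm(\roman*)]
\item $p\ge a(G)$;
\item $H_\sigma$ is $G$-completely reducible for each connected reductive subgroup $H$ of $G$ and each Steinberg endomorphism $\sigma$ of $H$.
\end{enumerate}
\end{cor}

We collect background in Section~\ref{sec:prelim} and prove Theorem~\ref{thm:modules} in Section~\ref{sec:modules}. Section~\ref{sec:sat} concerns saturation in exceptional groups, and Section~\ref{sec:seven} the subgroup $G_2$ of $F_4$. Theorems~\ref{thm:main} and~\ref{thm:precise} are proved in Section~\ref{sec:proofs}, and the two corollaries in Section~\ref{sec:appl}.

\section{Preliminaries}
\label{sec:prelim}

Subgroups are closed, and modules are rational and finite-dimensional. We write $\frg=\Lie(G)$. Simple roots $\alpha_i$ and fundamental weights $\om_i$ are numbered as in \cite{bourbaki}, and $L(\mu)$ is the simple module of highest weight $\mu$.

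\subsection{Parabolic subgroups and complete reducibility}
The parabolic subgroups of $G$ are the groups
\[
P_\lambda=\{g\in G\mid \lim_{a\to0}\lambda(a)g\lambda(a)^{-1}\text{ exists}\},
\]
where $\lambda$ is a cocharacter of $G$, and their Levi subgroups are the centralizers of tori \cite[Lem.~2.4]{BMR}. So if $H\subseteq G$ is connected reductive, each parabolic subgroup of $H$ has the form $H\cap P_\lambda$. Also $a(H)\le a(G)$, because each simple factor of $H$ maps with finite kernel to some simple quotient of $G$.

\begin{lem}[{\cite[Lem.~2.12]{BMR}}]
\label{lem:epi}
Let $G_1$ and $G_2$ be connected reductive groups.
\begin{enumerate}[label=\rm(\roman*)]
\item A subgroup of $G_1\times G_2$ is $(G_1\times G_2)$-cr if and only if its projection to $G_i$ is $G_i$-cr for $i=1,2$.
\item Let $f\colon G_1\to G_2$ be an epimorphism. If $K$ is $G_1$-cr, then $f(K)$ is $G_2$-cr. The converse holds if $(\ker f)^\circ$ is a torus.
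\end{enumerate}
\end{lem}

\begin{lem}[{\cite[Prop.~4.1]{serre2}, \cite[Cor.~3.5, Thm.~3.10, Prop.~3.12]{BMR}}]
\label{lem:basic}
Let $K$ be a $G$-cr subgroup of $G$.
\begin{enumerate}[label=\rm(\roman*)]
\item $K$ has no non-trivial normal unipotent subgroup; in particular $K^\circ$ is reductive.
\item $K$ is $L$-ir for some Levi subgroup $L$ of $G$.
\item Normal subgroups of $K$ are $G$-cr, and $C_G(K)^\circ$ is reductive.
\end{enumerate}
\end{lem}

\subsection{Compatible pairs}
Let $H\subseteq G$ be connected reductive. We call the pair $(G,H)$ \emph{compatible} if a subgroup of $H$ is $H$-cr exactly when it is $G$-cr.

\begin{prop}[{\cite[Cor.~3.21, Cor.~3.22, Ex.~3.23, Thm.~3.26]{BMR}}]
\label{prop:known}
The pair $(G,H)$ is compatible in each of the following cases:
\begin{enumerate}[label=\rm(\roman*)]
\item $H$ is a Levi subgroup of $G$;
\item $H=C_G(\gamma)^\circ$ for an automorphism $\gamma$ of $G$ of finite order prime to $p$;
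\item $p$ is odd, $G=\GL(V)$ and $H=\SO(V)$ or $\Sp(V)$;
\item $p$ is good for $G$ and $H$ contains a maximal torus of $G$.
\end{enumerate}
\end{prop}

\begin{prop}[{\cite[Thm.~1.2]{BMRT}, \cite[Thm.~3.35]{BMR}}]
\label{prop:sep}
Suppose $p$ is very good for $G$, and let $K$ be a subgroup of $G$.
\begin{enumerate}[label=\rm(\roman*)]
\item $\Lie(C_G(K))$ is the fixed point space $\frg^K$.
\item Suppose $K\subseteq H$ and $\Lie(H)$ has an $H$-stable complement in $\frg$. If $K$ is $G$-cr, then $K$ is $H$-cr.
\end{enumerate}
\end{prop}

\subsection{Two theorems from Serre's Bourbaki lecture}

\begin{thm}[{\cite[Thm.~4.4]{serre2}}]
\label{thm:ag}
Let $p\ge a(G)$ and let $K$ be a subgroup of $G$. If $K^\circ$ is reductive and $p$ does not divide $(K:K^\circ)$, then $K$ is $G$-cr.
\end{thm}

For a weight $\mu$ put $n(\mu)=\sum_{\alpha>0}\langle\mu,\alpha^\vee\rangle$. The function $n$ is linear and takes the value $2$ on each simple root. For a $G$-module $V$, let $n_G(V)$ be the largest value of $n$ on the weights of $V$. Thus $n_G(L(\mu))=n(\mu)$.

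\begin{thm}[{\cite[Thm.~5.4]{serre2}}]
\label{thm:nV}
Let $V$ be a non-degenerate $G$-module with $n_G(V)<p$. A subgroup $K$ of $G$ is $G$-cr if and only if $V$ is a semisimple $K$-module.
\end{thm}

\section{\texorpdfstring{$G$}{G}-complete reducibility and modules of small dimension}
\label{sec:modules}

As in \cite{jantzen} and \cite{BHMR}, we compare $n(\mu)$ with the dimension of $L(\mu)$; here we need to gain a factor of two. Let $\Phi$ be an irreducible root system of rank $r$ with Weyl group $W$. For a dominant weight $\mu$, let $\Pi(\mu)$ be the union of the $W$-orbits of the dominant weights $\nu\le\mu$. This is the set of weights of the Weyl module of highest weight $\mu$. Put $m(\mu)=|\Pi(\mu)|$.

\begin{lem}
\label{lem:count}
Suppose $r\ge2$ and $m(\mu)<2n(\mu)$. Up to a symmetry of the Dynkin diagram, one of the following holds:
\begin{enumerate}[label=\rm(\roman*)]
\item $\Phi$ is classical and $\mu=\om_1$, or $\Phi$ is $A_3$ or $B_2$ and $\mu=\om_2$;
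\item $(\Phi,\mu)$ appears in Table~\ref{tab:weights}.
\end{enumerate}
\end{lem}

\begin{table}[ht]
\small
\begin{tabular}{cc|cc|cc||cc|cc|cc}
$\Phi$ & $\mu$ & $m$ & $n$ & $p$ & $\dim$ & $\Phi$ & $\mu$ & $m$ & $n$ & $p$ & $\dim$\\ \hline
$A_2$ & $2\om_1$ & 6 & 4 & & & $B_3$ & $\om_3$ & 8 & 6 & 5 & 8\\
$A_2$ & $\om_1+\om_2$ & 7 & 4 & & & $B_3$ & $\om_2$ & 19 & 10 & &\\
$A_2$ & $3\om_1$ & 10 & 6 & & & $B_4$ & $\om_4$ & 16 & 10 & &\\
$A_2$ & $4\om_1$ & 15 & 8 & & & $C_3$ & $\om_2$ & 13 & 8 & 7 & 14\\
$A_3$ & $2\om_1$ & 10 & 6 & & & $C_3$ & $\om_3$ & 14 & 9 & &\\
$A_4$ & $\om_2$ & 10 & 6 & & & $C_3$ & $2\om_1$ & 19 & 10 & &\\
$A_4$ & $2\om_1$ & 15 & 8 & & & $D_5$ & $\om_5$ & 16 & 10 & &\\
$A_5$ & $\om_2$ & 15 & 8 & & & $E_6$ & $\om_1$ & 27 & 16 & &\\
$B_2$ & $2\om_2$ & 9 & 6 & 5 & 10 & $F_4$ & $\om_4$ & 25 & 16 & 13 & 26\\
$B_2$ & $\om_1+\om_2$ & 12 & 7 & 7 & 16 & $G_2$ & $\om_1$ & 7 & 6 & 5 & 7\\
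$B_2$ & $2\om_1$ & 13 & 8 & 7 & 14 & $G_2$ & $\om_2$ & 13 & 10 & 7 & 14\\
$B_2$ & $3\om_2$ & 16 & 9 & & & $G_2$ & $2\om_1$ & 19 & 12 & 11 & 27\\
 & & & & & & $G_2$ & $\om_1+\om_2$ & 31 & 16 & &
\end{tabular}
\medskip
\caption{Weights with $m=m(\mu)<2n=2n(\mu)$. The column $p$ lists all primes with $m/2<p\le n$. The column $\dim$ gives $\dim L(\mu)$ in that characteristic \cite{luebeck}.}
\label{tab:weights}
\end{table}

\begin{proof}
Put $\delta(\mu)=m(\mu)-2n(\mu)$. First let $r=2$ and $\mu=a\om_1+b\om_2$. The set $\Pi(\mu)$ consists of the points of $\mu+\mathbb Z\Phi$ in the convex hull of $W\mu$, so Pick's formula gives the following values.
\[
\begin{array}{c|c|c}
\Phi & m(\mu) & n(\mu)\\ \hline
A_2 & \tfrac12(a^2+4ab+b^2+3a+3b)+1 & 2a+2b\\
B_2 & 2a^2+4ab+b^2+2a+2b+1 & 4a+3b\\
G_2 & 3a^2+12ab+9b^2+3a+3b+1 & 6a+10b
\end{array}
\]
In the region $a,b\ge1$ the function $\delta$ increases in each variable, and it is non-negative at $(2,1)$ and $(1,2)$. Solving the quadratic inequalities with $ab=0$ gives the result for $r=2$.

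Now let $r\ge3$. For the fundamental weights of the classical systems we have the following, where $c_j=2^j\binom rj$.
\[
\begin{array}{l|c|c}
 & m(\om_i) & n(\om_i)\\ \hline
A_r & \binom{r+1}{i} & i(r+1-i)\\
B_r,\ i<r & c_i+c_{i-1}+\dots+c_0 & i(2r+1-i)\\
B_r,\ i=r & 2^r & r(r+1)/2\\
C_r & c_i+c_{i-2}+\cdots & i(2r-i)\\
D_r,\ i\le r-2 & c_i+c_{i-2}+\cdots & i(2r-1-i)\\
D_r,\ i\ge r-1 & 2^{r-1} & r(r-1)/2
\end{array}
\]
For $F_4$ the numbers $n(\om_i)$ are $22,42,30,16$, while $m(\om_1)=49$, $m(\om_4)=25$ and $|W\om_2|=|W\om_3|=96$. For $E_6$ they are $16,22,30,42,30,16$, and the orbits $W\om_i$ have sizes $27,72,216,720,216,27$. For $E_7$ the pairs $(|W\om_i|,n(\om_i))$ are $(126,34)$ and $(56,27)$ for $i=1$ and $7$; otherwise $|W\om_i|\ge576$ and $n(\om_i)\le96$. For $E_8$ the pair is $(240,58)$ for $i=8$; otherwise $|W\om_i|\ge2160$ and $n(\om_i)\le270$. So the fundamental weights with $\delta<0$ are those listed. Moreover, if $\mu$ is zero or fundamental, then
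\begin{equation}
\label{eq:lower}
\delta(\mu)\ge 1-r\ \text{ in type }A_r,\qquad \delta(\mu)\ge-2r\ \text{ in the other types}.
\end{equation}

If $\beta$ is a positive root and $\mu-\beta$ is dominant, then $\Pi(\mu)$ contains the disjoint sets $W\mu$ and $\Pi(\mu-\beta)$. Hence
\begin{equation}
\label{eq:step}
\delta(\mu)\ge\delta(\mu-\beta)+|W\mu|-4\hgt(\beta).
\end{equation}
Call $\mu=\sum a_i\om_i$ \emph{mixed} if at least two of the $a_i$ are non-zero. For mixed $\mu$ we may take $\beta$ to be the sum of the simple roots along the path joining two such nodes. Then $\hgt(\beta)\le r$, while $|W\mu|\ge r(r+1)\ge 4r$ in type $A_r$ and $|W\mu|\ge8r$ in the other types. If some $a_i\ge2$ we may take $\beta=\alpha_i$, and $|W\mu|\ge r+1\ge4$. With either choice $\delta(\mu)\ge\delta(\mu-\beta)$. By induction on $n(\mu)$, it follows that \eqref{eq:lower} holds for all dominant $\mu$.

Substituting \eqref{eq:lower} into \eqref{eq:step} shows that $\delta(\mu)>0$ for mixed $\mu$. Indeed, outside type $A$ we get $\delta(\mu)\ge2r$, and in type $A_r$ with $r\ge4$ we get $\delta(\mu)\ge r^2-4r+1$. In type $A_3$ we have $\delta(\om_1+\om_3)=1$. For any other mixed weight of $A_3$ we can choose $\beta$ of height at most $2$, and then $\delta(\mu)\ge-2+12-8$.

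Finally, suppose $\mu=a\om_i$ with $a\ge2$ and $\delta(\mu)<0$. Then $\delta(\mu-\alpha_i)<0$, so $\mu-\alpha_i$ is not mixed. Thus $a=2$ and $i$ is an end node. Its neighbour $j$ is not an end node, so $\delta(2\om_j)\ge0$ by what we have just shown. As $\mu-\alpha_i$ is $\om_j$ or $2\om_j$, it equals $\om_j$, and $\delta(\om_j)<0$. So $\Phi$ is one of $A_3$, $A_4$, $A_5$, $B_3$, $C_3$. For $A_5$ and $B_3$, \eqref{eq:step} gives $\delta(\mu)\ge-1+6-4>0$. In the other three cases $\mu=2\om_1$ up to symmetry, and these weights are in the table.
\end{proof}

\begin{prop}
\label{prop:restricted}
Let $X$ be simple and simply connected, and let $V=L(\mu)$, where $\mu\ne0$ is $p$-restricted and $\dim V<2p$. A subgroup $K$ of $X$ is $X$-cr if and only if $V$ is a semisimple $K$-module.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:nV} we may assume that $n(\mu)\ge p$. In particular $X$ has rank at least $2$. If $p=2$, then $\dim V\le3$, so $X\to\SL(V)$ is an isogeny and Lemma~\ref{lem:epi} applies.

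Let $p$ be odd. If $X$ has type $G_2$, then $\dim V\ge7$ and so $p>3$. Under these conditions Premet's theorem \cite{premet} says that the set of weights of $V$ is $\Pi(\mu)$. Therefore
\[
m(\mu)\le\dim V<2p\le2n(\mu),
\]
and Lemma~\ref{lem:count} applies. In case (i) of that lemma the image of $X$ is $\SL(V)$, $\SO(V)$ or $\Sp(V)$, and we conclude by Lemma~\ref{lem:epi} and Proposition~\ref{prop:known}(iii).

In case (ii), Table~\ref{tab:weights} shows that $p=5$ and $(X,\mu)$ is $(B_3,\om_3)$ or $(G_2,\om_1)$. Then $X$ is the centralizer in $\Spin_8$ of a graph automorphism of order $2$ or $3$. One of the three $8$-dimensional representations $\Spin_8\to\SO_8$ restricts on $X$ to $V$, respectively $V\oplus k$. As this map is an isogeny, Lemma~\ref{lem:epi} and Proposition~\ref{prop:known}(ii), (iii) finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modules}]
By Lemma~\ref{lem:epi} we may assume that $H$ is the direct product of a torus and simply connected simple groups $X_i$. Let $U$ be a simple summand of $V$. By Steinberg's tensor product theorem, $U\cong\chi\otimes U_1\otimes\dots\otimes U_s$, where $\chi$ is a character and each $U_l$ is a Frobenius twist of a non-trivial restricted simple module for some factor $X_{i(l)}$.

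We claim that $U$ is $K$-semisimple if and only if every $U_l$ is. This is clear for $s\le1$. For $s\ge2$ put $d_l=\dim U_l\ge2$ and $e=d_2\cdots d_s$. Since $(d_1-2)(e-2)\ge0$, we have
\[
\sum_l(d_l-1)\le d_1+e-2\le\tfrac12d_1e<p.
\]
The left-hand side is $n_Y(U_1\otimes\dots\otimes U_s)$ for $Y=\prod_l\GL(U_l)$. So the claim follows from Theorem~\ref{thm:nV} and Lemma~\ref{lem:epi}(i), applied to the image of $K$ in $Y$.

A Frobenius twist does not affect semisimplicity. By Proposition~\ref{prop:restricted}, $U_l$ is therefore $K$-semisimple if and only if the projection of $K$ to $X_{i(l)}$ is $X_{i(l)}$-cr. Hence $V$ is $K$-semisimple if and only if the projection of $K$ to $X_i$ is $X_i$-cr for each $X_i$ that acts non-trivially on $V$. Now apply Lemma~\ref{lem:epi}(i).
\end{proof}

The following standard examples (cf.\ \cite{serre0}) show that the bound $2p$ is best possible.

\begin{ex}
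\label{ex:2p}
Let $H=\GL_2\times\GL_p$ and $V=k^2\otimes k^p$. The image of $\SL_2$ in $H$ under $L(1)$ and $L(p-1)$ is $H$-cr. It acts on $V$ as the indecomposable tilting module $T(p)$, which is not simple.

For the converse, let $K$ be generated by the diagonal torus of $\GL_p$ and $c=(v,w)$, where $v\ne1$ is unipotent and $w$ permutes the standard basis $e_1,\dots,e_p$ cyclically. Then $K$ is not $H$-cr, as it is not semisimple on $k^2$. But for each $0\ne y\in k^2$ the vectors $c^i(y\otimes e_1)$ span a simple $K$-submodule, and these submodules span $V$.
\end{ex}

\begin{rem}
Theorem~\ref{thm:modules}, applied to the direct sum of the $H$-composition factors of $V$, shows that descent holds for $\GL(V)$ when $\dim V<2p$. By Example~\ref{ex:2p} it fails otherwise. So descent can hold for $p<a(G)$. We do not determine its exact range in the other types.
\end{rem}

\section{Saturation in exceptional groups}
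\label{sec:sat}

In this section $G$ is simple of exceptional type and $p\ge\max(5,a(G))$. Thus $p$ is very good for $G$ and does not divide the order of the Weyl group. Let $\mathcal U\subseteq G$ and $\mathcal N\subseteq\frg$ be the unipotent and nilpotent varieties. Following Seitz, a subgroup of $G$ of type $A_1$ is \emph{good} if all its weights on $\frg$ are at most $2p-2$.

\begin{thm}[{\cite[Thm.~1.3]{seitz}, \cite[Thm.~2.3, Rem.~2.4]{sobaje}}]
\label{thm:seitz}
For each $u\in G$ of order $p$ there is a unique monomorphism $\varphi_u\colon\Ga\to G$ with $\varphi_u(1)=u$ whose image lies in a good $A_1$ subgroup. There is a $G$-equivariant isomorphism of varieties $\phi\colon\mathcal N\to\mathcal U$ such that $\varphi_u(t)=\phi(t\phi^{-1}(u))$ for all such $u$ and all $t\in k$.
\end{thm}

For $u\in\mathcal U$ and $t\in k$ put $u^t=\phi(t\phi^{-1}(u))$. By the uniqueness statement, a good $A_1$ subgroup which contains $u$ contains every $u^t$.

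\begin{defn}
A subgroup $X$ of $G$ is \emph{$p$-saturated} if $u^t\in X$ for all $t\in k$ and all $u\in X$ of order $p$.
\end{defn}

Nothing is required of elements of order $p^2$. Intersections of $p$-saturated subgroups are $p$-saturated. The limit argument in the next proof is that of \cite[Prop.~5.6]{BBLMR}.

\begin{lem}
\label{lem:Psat}
Parabolic subgroups and Levi subgroups of $G$ are $p$-saturated.
\end{lem}

\begin{proof}
For fixed $t$, the map $u\mapsto u^t$ is a $G$-equivariant morphism from the closed subvariety $\mathcal U$ to itself. So a torus that centralizes $u$ centralizes $u^t$. Likewise, if $\lambda(a)u\lambda(a)^{-1}$ has a limit as $a\to0$, then so does $\lambda(a)u^t\lambda(a)^{-1}$.
\end{proof}

The next lemma explains why elements of order $p$ suffice.

\begin{lem}
\label{lem:component}
Let $X$ be a subgroup of $G$ such that $X^\circ$ is reductive and $p$ divides $(X:X^\circ)$. Then $X$ contains an element $x$ of order $p$ which centralizes $X^\circ$ and satisfies $x^t\notin X$ for some $t\in k$. In particular, $X$ is not $p$-saturated.
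\end{lem}

\begin{proof}
Choose $x\in X$ whose image in $X/X^\circ$ has order $p$. The group $D=[X^\circ,X^\circ]$ has at most $\rk G<p$ simple factors, and $p\ge5$. So its Dynkin diagram has no symmetry of order $p$, and $x$ induces an inner automorphism of $D$. After multiplying by an element of $D$, we may assume that $x$ centralizes $D$. Next replace $x$ by its unipotent part. This preserves both the last property and the image of $x$ in $X/X^\circ$.

Now $x$ has $p$-power order and normalizes the torus $S=Z(X^\circ)^\circ$. Since $N_G(S)/C_G(S)$ is a subquotient of the Weyl group, $x$ centralizes $S$, and hence $X^\circ=SD$. Therefore $x^p$ is a unipotent element of $Z(X^\circ)$, so $x^p=1$. The connected group $\{x^t\mid t\in k\}$ is not contained in $X$, because $x\notin X^\circ$.
\end{proof}

\begin{prop}
\label{prop:satcompatible}
If $H$ is a $p$-saturated connected reductive subgroup of $G$, then $(G,H)$ is compatible.
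\end{prop}

\begin{proof}
Let $K$ be $H$-cr. By Lemma~\ref{lem:basic}(ii), $K$ is $L$-ir, where $L=H\cap C_G(S)$ for some torus $S$ of $H$. Let $P$ be a parabolic subgroup of $G$ containing $K$ and put $X=L\cap P$. Then $X$ contains $K$, so it is $L$-ir and $X^\circ$ is reductive. By Lemma~\ref{lem:Psat}, $X$ is $p$-saturated, so $(X:X^\circ)$ is prime to $p$ by Lemma~\ref{lem:component}. Theorem~\ref{thm:ag} shows that $X$ is $G$-cr. Thus $X$, and with it $K$, lies in a Levi subgroup of $P$. So $K$ is $G$-cr.

Conversely, let $K\subseteq H$ be $G$-cr and let $X\subseteq H$ be the smallest $p$-saturated subgroup containing $K$. By Lemma~\ref{lem:Psat}, $X$ and $K$ lie in the same parabolic subgroups and the same Levi subgroups, both of $G$ and of $H$. So $X$ is $G$-cr, and $X^\circ$ is reductive. Lemma~\ref{lem:component} and Theorem~\ref{thm:ag}, the latter applied to $H$, show that $X$ is $H$-cr. Hence $K$ is $H$-cr.
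\end{proof}

Let $M$ be a reductive subgroup of $G$ which is maximal among proper connected subgroups. By \cite[Cor.~2]{LS2}, one of the following holds:
\begin{itemize}
\item $M$ has maximal rank;
\item $G=E_6$, and $M$ is the centralizer $F_4$ or $C_4$ of an involutory automorphism;
\item $M$ appears in Table~\ref{tab:max}.
\end{itemize}
The conditions on $p$ in the table incorporate our standing assumption. The character of $\frg/\Lie(M)$ is the sum of the Weyl characters whose highest weights are given in the fourth column, except that for $M=A_1$ only the largest is shown; see \cite[Table~10.1]{LS2} or \cite[Thm.~3.1]{thomas}. Weights are written by their coefficients in the fundamental weights. The last column follows from these data and the values of $n(\om_i)$ in Section~\ref{sec:modules}.

\begin{table}[ht]
\small
\begin{tabular}{c|l|l|l|l}
$G$ & $M$ & $p$ & $\frg/\Lie(M)$ & $n_M(\frg)$\\ \hline
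$G_2$ & $A_1$ & $\ge7$ & $10$ & $10$\\ \hline
$F_4$ & $A_1$ & $\ge13$ & $22$ & $22$\\
 & $G_2$ & $7$ & $(11)$ & $16$\\
 & $A_1G_2$ & $\ge5$ & $(4;10)$ & $10$\\ \hline
$E_6$ & $A_2$ & $\ge7$ & $(41),(14)$ & $10$\\
 & $G_2$ & $\ge11$ & $(11)$ & $16$\\
 & $A_2G_2$ & $\ge7$ & $(11;10)$ & $10$\\ \hline
$E_7$ & $A_1$ (two classes) & $\ge17,\ \ge19$ & $26$, resp.\ $34$ & $26,\ 34$\\
 & $A_2$ & $\ge11$ & $(44)$ & $16$\\
 & $A_1A_1$ & $\ge11$ & $(2;8),(4;6),(6;4),(2;4),(4;2)$ & $10$\\
 & $A_1G_2$ & $\ge11$ & $(4;10),(2;20)$ & $14$\\
 & $A_1F_4$ & $\ge11$ & $(2;0001)$ & $22$\\
 & $G_2C_3$ & $\ge11$ & $(10;010)$ & $14$\\ \hline
$E_8$ & $A_1$ (three classes) & $\ge23,\ \ge29,\ \ge31$ & $38$, $46$, resp.\ $58$ & $38,\ 46,\ 58$\\
 & $B_2$ & $\ge11$ & $(06),(32)$ & $18$\\
 & $A_1A_2$ & $\ge11$ & $(6;11),(4;30),(4;03),(2;22)$ & $10$\\
 & $G_2F_4$ & $\ge11$ & $(10;0001)$ & $22$
\end{tabular}
\medskip
\caption{The remaining maximal connected subgroups.}
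\label{tab:max}
\end{table}

\begin{prop}
\label{prop:maxsat}
Let $M$ be as in Table~\ref{tab:max} and let $u\in M$ have order $p$. If $(G,M,p)=(F_4,G_2,7)$, assume that $u$ is not regular in $M$. Then $u^t\in M$ for all $t\in k$.
\end{prop}

\begin{proof}
The prime $p$ is good for $M$. By \cite[Thm.~4.2]{LT} (see also \cite[Thm.~2]{mcninch2}), $u$ lies in the image $A$ of a homomorphism $\SL_2\to M$ whose restriction $\tau$ to the diagonal torus affords the weighted Dynkin diagram of $u$ in $M$. That is, for a suitable maximal torus and base of $M$, the numbers $\langle\alpha_i,\tau\rangle\in\{0,1,2\}$ are the labels of this diagram. The cocharacter $\tau$ is a positive integer multiple of a coroot of $A$. So it suffices to show that $\langle\mu,\tau\rangle\le2p-2$ whenever $\mu$ is a weight in the fourth column or the highest root of a simple factor of $M$. For then $A$ is a good $A_1$ subgroup of $G$, and $u^t\in A\subseteq M$.

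Each such $\mu$ is a sum of simple roots, so $n(\mu)$ is even and $\langle\mu,\tau\rangle\le n(\mu)\le n_M(\frg)$. The table gives $n_M(\frg)\le2p-2$ unless $(G,M,p)$ is one of
\[
(F_4,A_1G_2,5),\quad(E_7,A_1F_4,11),\quad(E_8,G_2F_4,11),\quad(F_4,G_2,7).
\]
In types $G_2$ and $F_4$, the weighted Dynkin diagram of every non-regular class has a label $0$ \cite[\S13.1]{carter}.

In the first three cases $n_M(\frg)=2p$, and $p$ is less than the Coxeter number of the second factor $M_2$ of $M$. So the regular unipotent elements of $M_2$ have order greater than $p$ \cite{testerman}, and $\langle\alpha,\tau\rangle=0$ for some simple root $\alpha$ of $M_2$. Each $\mu$ with $n(\mu)=2p$ is non-trivial on $M_2$, so it involves every simple root of $M_2$. For such $\mu$ we get $\langle\mu,\tau\rangle\le n(\mu)-2=2p-2$.

In the last case $\mu$ is $5\alpha_1+3\alpha_2$ or $3\alpha_1+2\alpha_2$. One label is $0$ by hypothesis, so $\langle\mu,\tau\rangle\le10<2p-2$.
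\end{proof}

\begin{cor}
\label{cor:maxcompatible}
Let $M$ be a reductive maximal connected subgroup of $G$. Then $(G,M)$ is compatible, unless $(G,M,p)=(F_4,G_2,7)$.
\end{cor}

\begin{proof}
For the groups in Table~\ref{tab:max} use Propositions~\ref{prop:maxsat} and~\ref{prop:satcompatible}. For the others use Proposition~\ref{prop:known}(ii) and (iv).
\end{proof}

\section{The subgroup \texorpdfstring{$G_2$ of $F_4$}{G2 of F4} in characteristic seven}
\label{sec:seven}

In this section $p=7$, $G$ has type $F_4$, and $M$ is a maximal connected subgroup of type $G_2$. Let $V_7$ and $V_{26}$ be the simple modules of dimensions $7$ and $26$ for $M$ and $G$; both are orthogonal. On $V_7$, a regular unipotent element of $M$ has a single Jordan block, and an involution has eigenvalues $1^3,(-1)^4$. The restriction of $V_{26}$ to $M$ is $L(2\om_1)$ \cite[Thm.~3.1]{thomas}. Let $\mathcal S\cong S^2V_7$ be the space of self-adjoint endomorphisms of $V_7$, and $\mathcal S_0$ the subspace where the trace vanishes. Comparing highest weights and dimensions, we get an isomorphism of $M$-modules
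\begin{equation}
\label{eq:V26}
V_{26}\cong\mathcal S_0/k\cdot1.
\end{equation}

Elementary abelian $2$-subgroups of $M$ have order at most $8$, and those of order $8$ are conjugate. If $E$ is one of order $8$ and $N=N_M(E)$, then $C_M(E)=E$ and $N/E\cong\GL_3(2)$; see \cite{griess}. The $E$-module $V_7$ is the orthogonal sum of the seven non-trivial characters of $E$. Splitting $\mathcal S$ into diagonal and off-diagonal matrices, we obtain a decomposition of $N$-modules
\begin{equation}
\label{eq:split}
V_{26}=V_5\oplus V_{21}.
\end{equation}
Here $V_5$ is the sum-zero part of the permutation module of $N/E$ on seven points, taken modulo constants. The summand $V_{21}$ is the sum of seven non-trivial $E$-isotypic components of dimension $3$, which any element of order $7$ in $N$ permutes transitively.

\begin{prop}
\label{prop:counter}
The groups $K_{56}$ and $K_{168}$ are $M$-ir and lie in no proper connected subgroup of $M$. They are not $G$-cr.
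\end{prop}

\begin{proof}
Since $K_{56}$ is normal in $K_{168}$, it suffices by Lemma~\ref{lem:basic}(iii) to treat $K=K_{56}=E\langle u\rangle$, where $u$ has order $7$. This group is irreducible on $V_7$. The only maximal connected subgroups of $M$ that are irreducible on $V_7$ are isomorphic to $\PGL_2$, and this group contains no copy of $E$. This proves the first assertion.

By \eqref{eq:split}, $u$ has Jordan blocks of sizes $5,7,7,7$ on $V_{26}$. Suppose $u$ centralizes a non-trivial torus $S$ of $G$. The weight spaces of $S$ on $V_{26}$ are $u$-stable, and opposite weight spaces are dual to each other. So the non-zero weight spaces account for exactly two blocks of size $7$, and $\dim V_{26}^S=12$. On the other hand, the weights of $V_{26}$ are the short roots, once each, and $0$ twice. Thus the Levi subgroup $C_G(S)$ has exactly $10$ short roots. This is impossible, since a proper Levi subsystem of $F_4$ has $0$, $2$, $4$, $6$ or $12$ short roots. We conclude that $C_G(K)^\circ$ is unipotent.

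An involution of $G$ has centralizer of dimension $24$ or $36$, so the Brauer character of $\frg$ takes the value $-4$ or $20$ on it. Hence $\dim\frg^E\ge(52-7\cdot4)/8=3$. The unipotent element $u$ fixes a non-zero vector of $\frg^E$, so $\dim C_G(K)>0$ by Proposition~\ref{prop:sep}(i). Thus $C_G(K)^\circ$ is not reductive, and $K$ is not $G$-cr by Lemma~\ref{lem:basic}(iii).
\end{proof}

To see that there are no other counterexamples, we first deal with finite groups.

\begin{lem}
\label{lem:finite}
Let $X$ be a finite subgroup of $M$ which is irreducible on $V_7$ and whose elements of order $7$ are all regular in $M$. If $X$ lies in a proper parabolic subgroup of $G$, then $X$ is $M$-conjugate to $K_{56}$ or $K_{168}$.
\end{lem}

\begin{proof}
Let $P$ be a maximal parabolic subgroup of $G$ containing $X$, and let $U$ be the fixed point space of $R_u(P)$ on $V_{26}=L(\om_4)$. By \cite{smith}, $U$ is the simple module of highest weight $\om_4$ for a Levi subgroup of $P$. So $U$ is an $X$-submodule of dimension $1$, $2$, $3$ or $6$. In the last case the Levi subgroup has type $C_3$, and $[X,X]$ preserves a non-degenerate alternating form on $U$.

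We need the Brauer characters of $\PSL_2(7)\cong\GL_3(2)$. On the classes of elements of orders $1,2,3,4$, which have sizes $1,21,56,42$, they are
\[
L(0):(1,1,1,1),\quad L(2):(3,-1,0,1),\quad L(4):(5,1,-1,-1),\quad L(6):(7,-1,1,-1).
\]
Let $Q(i)$ be the projective cover of $L(i)$. Then $Q(6)=L(6)$, and $Q(2)$ and $Q(4)$ have dimension $14$. The module $Q(0)$ is the permutation module on seven points, with character $(7,3,1,1)$; it is uniserial with factors $L(0),L(4),L(0)$.

Let $Y$ be a minimal normal subgroup of $X$. It does not act by scalars on $V_7$, as $M\subseteq\SO(V_7)$. By Clifford's theorem, either $V_7$ is a sum of seven distinct characters of $Y$ permuted transitively by $X$, or $Y$ is irreducible on $V_7$.

In the first case $Y$ is elementary abelian. The seven characters are non-trivial and form a set closed under inversion, so one of them has order $2$. Thus $Y$ is a $2$-group of order at least $8$, and we may assume that $Y=E$. Then $X/E$ is a subgroup of $\GL_3(2)$ of order divisible by $7$, so its order is $7$, $21$ or $168$. If it is $168$, then $X=N$. In that event $U\subseteq V_5$ by \eqref{eq:split}, as $\dim U<7$. This is absurd, since $V_5\cong L(4)$ is simple of dimension $5$. So $X$ is conjugate to $K_{56}$ or $K_{168}$.

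It remains to rule out the second case. There $Y$ is a non-abelian simple group, because a module of prime dimension has no non-trivial tensor decomposition. By the Nullstellensatz there is an embedding of $Y$ in $G_2(\overline{\mathbb F}_7)$ with the same characteristic polynomials on the $7$-dimensional module. So $Y$ is isomorphic to an absolutely irreducible subgroup of $G_2(q)$ for some power $q$ of $7$, which we take minimal. By \cite[Thm.~A]{kleidman}, a maximal subgroup of $G_2(q)$ that is absolutely irreducible on this module is a subfield subgroup or is one of
\[
2^3{\cdot}\GL_3(2),\quad\PGL_2(q),\quad\PSL_2(8),\quad\PSL_2(13),\quad\PSU_3(3){:}2.
\]
The alternating group of degree $5$ has no simple module of dimension $7$. Hence $Y$ is one of $\PSL_2(8)$, $\PSL_2(13)$, $\PSL_2(7^f)$, $\PSU_3(3)$, $G_2(q)$.

The groups $\PSL_2(8)$ and $\PSL_2(13)$ have no non-trivial simple module of dimension less than $7$ in characteristic $7$ \cite{JLPW}. If $Y$ is one of them, it therefore fixes a non-zero vector of $U$. By \eqref{eq:V26} this vector is represented by a non-scalar $A\in\mathcal S_0$. The map $y\mapsto yAy^{-1}-A$ is a homomorphism from $Y$ to $k\cdot1$, so it is zero. This contradicts Schur's lemma.

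In the other cases $Y$ has a subgroup $Y_0\cong\PSL_2(7)$. Its elements of order $7$ are regular in $M$, so $V_7$ is a projective $Y_0$-module. An involution has trace $-1$, so this module is $L(6)$. Then $\mathcal S\cong S^2L(6)$ is projective with character $(28,4,1,0)$. Taking inner products with the four characters above gives $\mathcal S\cong Q(0)\oplus Q(4)\oplus L(6)$. The unique trivial submodule and the unique trivial quotient of $\mathcal S$ come from $Q(0)$, so by \eqref{eq:V26}
\[
V_{26}\cong L(4)\oplus Q(4)\oplus L(6)
\]
as a $Y_0$-module. All its simple submodules have dimension $5$ or $7$. Hence $\dim U=6$, and $U$ has a $Y_0$-submodule of dimension $5$. The perpendicular space of the latter under the alternating form is a submodule of dimension $1$, a contradiction.
\end{proof}

\begin{prop}
\label{prop:seven}
Let $K$ be a subgroup of $M$.
\begin{enumerate}[label=\rm(\roman*)]
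\item If $K$ is $G$-cr, then $K$ is $M$-cr.
\item If $K$ is $M$-cr but not $G$-cr, then $K$ is $M$-conjugate to $K_{56}$ or $K_{168}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i). The self-dual $M$-module $\frg$ has just two composition factors, namely $\Lie(M)=L(\om_2)$ and $L(\om_1+\om_2)$ \cite[Thm.~3.1]{thomas}. They are self-dual and not isomorphic, so $\frg$ is their direct sum. Now apply Proposition~\ref{prop:sep}(ii).

(ii). A proper Levi subgroup of $M$ contains no regular unipotent element of $M$, so it is $p$-saturated by Proposition~\ref{prop:maxsat} and Lemma~\ref{lem:Psat}. By Lemma~\ref{lem:basic}(ii) and Proposition~\ref{prop:satcompatible}, $K$ must therefore be $M$-ir. Choose a parabolic subgroup $P$ of $G$ which contains $K$ but has no Levi subgroup containing $K$. Then $X=M\cap P$ is $M$-ir and is not $G$-cr. So $X^\circ$ is reductive, and $7$ divides $(X:X^\circ)$ by Theorem~\ref{thm:ag}.

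If $u\in X$ has order $7$ and is not regular in $M$, then $u^t\in X$ for all $t$, again by Proposition~\ref{prop:maxsat} and Lemma~\ref{lem:Psat}. So the element $x$ given by Lemma~\ref{lem:component} is regular in $M$. Its centralizer in $M$ is unipotent and contains the reductive group $X^\circ$. Hence $X$ is finite, and it follows that every element of order $7$ in $X$ is regular in $M$. As $n_M(V_7)=6$, the $X$-module $V_7$ is semisimple by Theorem~\ref{thm:nV}. It is simple, since $x$ has one Jordan block on it. By Lemma~\ref{lem:finite} we may assume that $X\subseteq K_{168}$.

The order of $K$ is divisible by $7$, by Theorem~\ref{thm:ag}. By Lemma~\ref{lem:basic}(i), $K$ has no normal subgroup of order $7$, so it does not embed in $K_{168}/E$. Thus $K\cap E\ne1$. An element of order $7$ is transitive on the involutions of $E$, so $E\subseteq K$. Hence $K$ is $K_{56}$ or $K_{168}$.
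\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:precise}}
\label{sec:proofs}

The condition $p\ge a(G)$ allows just one bad prime, which we treat first.

\begin{lem}
\label{lem:G2three}
Let $G$ have type $G_2$ and let $p=3$. Then $(G,M)$ is compatible for every reductive maximal connected subgroup $M$ of $G$.
\end{lem}

\begin{proof}
By \cite[Cor.~2]{LS2}, $M$ is the centralizer of an involution, or is a subgroup of type $A_2$ generated by long or by short root subgroups. The first case is covered by Proposition~\ref{prop:known}(ii). The special isogeny of $G$ interchanges the other two. So by Lemma~\ref{lem:epi} we may assume that $M=\SL(U)$ with $\dim U=3$, acting on the $7$-dimensional orthogonal $G$-module as $V_7=U\oplus U^*\oplus k$. Let $K\subseteq M$.

Suppose $K$ is irreducible on $U$. The only non-zero $K$-submodule of $V_7$ of dimension at most $2$ is then the non-singular line $k$. Each proper parabolic subgroup of $G$ stabilises a totally singular subspace of dimension $1$ or $2$. So $K$ is both $M$-ir and $G$-ir.

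Otherwise $K$ lies in a proper parabolic subgroup of $M$, and hence in one of $G$. If $K$ is $M$-cr or $G$-cr, it thus centralizes a non-trivial torus and lies in a proper Levi subgroup $L$ of $G$. We have $n_L(V_7)\le2<p$. By Proposition~\ref{prop:known}(i) and Theorem~\ref{thm:nV}, $K$ is $G$-cr if and only if $V_7$ is $K$-semisimple. This holds if and only if $U$ is $K$-semisimple, that is, if and only if $K$ is $M$-cr.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
We use induction on $\dim G$. Let $\pi_i\colon G\to G_i$ be the maps onto the simple factors of the adjoint group. By Lemma~\ref{lem:epi}, $K$ is $G$-cr if and only if each $\pi_i(K)$ is $G_i$-cr. Every simple factor of $H$ is mapped with finite kernel by some $\pi_i$. So the same lemma shows that $K$ is $H$-cr if and only if each $\pi_i(K)$ is $\pi_i(H)$-cr. We may therefore assume that $G$ is simple, of rank $r<p$, and we may change it by a central isogeny.

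Suppose $G$ is classical. We may take $G$ to be $\SL(V)$, $\SO(V)$ or $\Sp(V)$, where $p$ is odd in the last two cases. Then $\dim V\le2r+1<2p$. By Proposition~\ref{prop:known}(iii), a subgroup of $G$ is $G$-cr if and only if it is semisimple on $V$. In particular $V$ is a semisimple $H$-module, by Theorem~\ref{thm:ag}. Theorem~\ref{thm:modules} now shows that $(G,H)$ is compatible.

Suppose $G$ is adjoint of exceptional type. If $(G,H,K)$ is an exceptional triple, then $K$ is $H$-ir and not $G$-cr. This follows from Proposition~\ref{prop:counter}, together with Proposition~\ref{prop:known}(ii) in type $E_6$. We must show that in all other cases $K$ is $H$-cr if and only if it is $G$-cr.

We may assume that $H\ne G$. By Theorem~\ref{thm:ag}, $H$ is $G$-cr. So $H\subseteq M$, where $M$ is a proper Levi subgroup or a reductive maximal connected subgroup of $G$. Since $a(M)\le a(G)$, the theorem holds for $M$ by induction.

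Assume that $M$ is not the subgroup studied in Section~\ref{sec:seven}. Then $(G,M)$ is compatible, by Proposition~\ref{prop:known}(i), Corollary~\ref{cor:maxcompatible} and Lemma~\ref{lem:G2three}. The pair $(M,H)$ is also compatible, unless $p=7$ and $M$ has a factor of type $F_4$ or $E_6$. In that event $r\le6$, so $G=E_6$ and $M=F_4$. By induction the equivalence can then fail only if $(M,H,K)$ is exceptional, in which case so is $(G,H,K)$.

Finally let $(G,M,p)=(F_4,G_2,7)$. Then $(M,H)$ is compatible by induction. By Proposition~\ref{prop:seven}, the equivalence can fail only if $K$ is $M$-conjugate to $K_{56}$ or $K_{168}$. In that case $H=M$ by Proposition~\ref{prop:counter}, and the triple is exceptional.
\end{proof}

The sharpness of the bound in Theorem~\ref{thm:ag} is well known; see \cite{jantzen}, \cite{mcninch1} and \cite{stewart} for examples. We include a proof for completeness.

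\begin{lem}
\label{lem:sharp}
If $p<a(G)$, then $G$ has a connected reductive subgroup which is not $G$-cr.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:epi} we may assume that $G$ is simple of rank $r\ge p$, and the isogeny type is irrelevant. The $\SL_2$-module $S^p(k^2)$ is not semisimple, which settles type $A_p$. By Proposition~\ref{prop:known}(i) this also settles every $G$ with a Levi subgroup of type $A_p$. By Proposition~\ref{prop:known}(iv) it settles $E_7\supset A_7$ for $p=7$. There remain $B_p$, $C_p$ and $D_p$ for $p$ odd, $F_4$ for $p=3$, and $C_2$ and $G_2$ for $p=2$.

For $p$ odd, the tilting $\SL_2$-modules $T(p)$ and $T(p+1)$ have dimension $2p$ and are not semisimple. The module $T(p)=L(1)\otimes L(p-1)$ is symplectic. The module $T(p+1)$ is a non-degenerate summand of the orthogonal module $L(2)\otimes L(p-1)=T(p+1)\oplus L(p-1)$. By Proposition~\ref{prop:known}(iii), the modules $T(p)$, $T(p+1)$ and $T(p+1)\oplus k$ settle $C_p$, $D_p$ and $B_p$. The group $F_4$ has a Levi subgroup of type $C_3$.

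Let $p=2$. The diagonal $\SL_2$ in $\Sp_2\times\Sp_2\subset\Sp_4$ stabilises exactly one totally isotropic plane, so it is not $\Sp_4$-cr. For a subgroup of type $A_1$ which is not $G_2$-cr, see \cite[Thm.~1]{stewart}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (i) and (ii) hold, then ascent holds by Theorem~\ref{thm:precise}(ii). If (i) fails, take $K=H$ to be the subgroup from Lemma~\ref{lem:sharp}. If (ii) fails, take an exceptional triple in a simple factor of $G$ of type $F_4$ or $E_6$, and use Proposition~\ref{prop:counter}, Proposition~\ref{prop:known}(ii) and Lemma~\ref{lem:epi}. In both cases $K$ is $H$-ir and is not $G$-cr.
\end{proof}

\section{Saturation and finite groups of Lie type}
\label{sec:appl}

For $p\ge\widetilde h(G)$ and any subgroup $X$ of $G$, Serre showed that the following are equivalent: $X$ is $G$-cr; $X^\sat$ is $G$-cr; $(X^\sat)^\circ$ is reductive \cite[Thm.~5.3]{serre2}. Also, $X^\sat$ is connected if $X$ is \cite[Rem.~5.15]{BBLMR}.

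\begin{proof}[Proof of Corollary~\ref{cor:sat}]
We have $p\ge\widetilde h(G)\ge a(G)$, and $p\ge13$ if $G$ has a factor of type $F_4$ or $E_6$. The facts just quoted and Theorem~\ref{thm:ag} show that $H^\sat$ is connected and reductive. By Theorem~\ref{thm:precise}, both $(G,H)$ and $(G,H^\sat)$ are compatible. Hence the following statements are equivalent in turn: $K$ is $H$-cr; $K$ is $G$-cr; $K^\sat$ is $G$-cr; $K^\sat$ is $H^\sat$-cr.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Let $p\ge a(G)$. The group $H_\sigma$ is $H$-ir \cite[Lem.~4.1]{BBLMR}. Suppose it is not $G$-cr. By Theorem~\ref{thm:precise}, $p=7$ and there is an epimorphism $\pi$ from $H$ onto a group of type $G_2$ with $|\pi(H_\sigma)|\le168$. One simple factor $X$ of $H$ is mapped bijectively by $\pi$, and the others are mapped trivially. Let $m$ be the length of the orbit of $X$ under the permutation of the simple factors induced by $\sigma$. For $x\in X_{\sigma^m}$, the element $x\,\sigma(x)\cdots\sigma^{m-1}(x)$ lies in $H_\sigma$ and has image $\pi(x)$. So $|X_{\sigma^m}|\le168$. But then $\sigma^m$ is a Steinberg endomorphism of $X$, and $X_{\sigma^m}\cong G_2(7^f)$ for some $f\ge1$, a contradiction.

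Now let $p<a(G)$ and take $H$ as in Lemma~\ref{lem:sharp}. Choose a parabolic subgroup $P$ of $G$ containing $H$ such that no Levi subgroup of $P$ contains $H$, and fix a Levi subgroup $L$ of $P$. Let $\sigma$ be a standard Frobenius endomorphism of $H$. The groups $H_n=H_{\sigma^{n!}}$ form an increasing chain with dense union in $H$. The closed sets $\{v\in R_u(P)\mid H_n\subseteq vLv^{-1}\}$ thus form a decreasing chain with empty intersection. So one of them is empty, and the corresponding $H_n$ is not $G$-cr.
\end{proof}

\end{document}
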